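\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}

\title[The analyticity radius of the damped-driven NS system]
{The sharp order of the analyticity radius for the damped-driven
2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\footnotesize
{\bfseries Abstract.} For fixed damping and analytic forcing, we prove that
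the space-analyticity radius on the global attractor of the periodic
damped-driven 2D Navier--Stokes equations is at least
$c(\nu\log(1/\nu))^{1/2}$ as the viscosity $\nu$ tends to zero. This exceeds
the bound of Ilyin and Titi by a factor of order $\log(1/\nu)$. The new order
is optimal: for certain fixed trigonometric polynomial forces there are
stationary solutions with complex singularities at a distance of this order
from the real domain. The lower bound rests on a H\"older estimate for the
vorticity that is independent of $\nu$ and holds for every positive damping.
\medskip

\textbf{Key words:} Analyticity radius, Navier--Stokes equations, Ekman
damping, complex singularities, small scales.
\medskip

\textbf{AMS subject classification:} 35B41, 35Q30, 35A20.
\par}
\end{quote}

\section{Introduction}

Foias and Temam \cite{FT} proved that space-periodic solutions of the 2D
Navier--Stokes equations with analytic forcing are analytic. The analyticity
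radius $l_a$ of a velocity field is the supremum of those $\delta$ for which
it extends holomorphically to the tube $\{z\in\C^2:|\Im z|<\delta\}$. It is
the rate of exponential decay of the Fourier coefficients, and so serves as a
small length scale of the flow. On the global attractor Kukavica \cite{Kuk}
obtained
$$
l_a\ge c|\Omega|^{1/2}G^{-1/2}(1+\log G)^{-1/4},
$$
where $G$ is the Grashof number and $|\Omega|$ is the area of the periodic
domain; see also \cite{BJMT}, \cite{GK}.

We consider the damped-driven system
\begin{equation}\label{DNS}
\partial_tu+(u\cdot\nabla)u+\mu u=\nu\Delta u-\nabla p+f,\qquad \div u=0,
\end{equation}
on the torus $\Omega=[0,2\pi]^2$, with $u$ and $f$ of zero mean. Any square
torus reduces to this one by scaling. The friction coefficient $\mu>0$ and
the analytic, solenoidal, time-independent force $f\ne0$ are fixed, and
$\nu\to0^+$. The relevant dimensionless number is
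$$
D=\frac{\|\rot f\|_\infty|\Omega|}{\mu\nu}.
$$
The dimension of the global attractor $\mathcal A$ and the number of
determining nodes are at most of order $D$, and the dimension bound is sharp
\cite{IMT}, \cite{IT06}. Both lead to the length $|\Omega|^{1/2}D^{-1/2}$.
Ilyin and Titi \cite{IT} showed that on $\mathcal A$
\begin{equation}\label{old}
l_a\ge\frac{c|\Omega|^{1/2}}{D^{1/2}(1+\log D)^{1/2}},
\end{equation}
with an absolute constant $c$, once $\nu$ is small enough in terms of $f$ and
$\mu$. We know of no later improvement of \eqref{old}.

Our main result is that the logarithm belongs in the numerator. For
$\nu\le\nu_0(f,\mu)$, every solution on $\mathcal A$ satisfies
\begin{equation}\label{new}
l_a\ge c(f,\mu)\,\frac{|\Omega|^{1/2}(\log D)^{1/2}}{D^{1/2}},
\end{equation}
with an explicit $c(f,\mu)>0$ (Theorem~\ref{T:lower}). In particular,
$l_a\ge|\Omega|^{1/2}D^{-1/2}$, with constant one, for all small $\nu$.
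We also prove that \eqref{new} is optimal. For every $c_0>0$ there is a
trigonometric polynomial $f$, independent of $\nu$, such that for all small
$\nu$ some stationary solution has
\begin{equation}\label{upper}
l_a\le c_0\,\frac{|\Omega|^{1/2}(\log D)^{1/2}}{D^{1/2}}
\end{equation}
(Theorem~\ref{T:upper}). Thus the order in \eqref{new} cannot be improved,
and the constant cannot be made independent of $f$.

That friction makes the velocity smooth and steepens the spectrum was
predicted in the physics literature \cite{Ber}, \cite{NOAG}. For recent
rigorous work on the randomly forced Euler equations with sufficiently large
damping see \cite{BFZ}. That subcritical regularity can be traded for the
square root of a logarithm in the analyticity radius was discovered by Herbst
and Skibsted \cite{HS}, who found the radius $(t|\log t|)^{1/2}$ for the
Cauchy problem at small times; see also \cite{CGZ}, \cite{LZ}. We use the same
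principle in the limit $\nu\to0^+$. Less is known about upper bounds for
$l_a$. Numerical evidence for complex singularities is discussed in
\cite{BFPRT}, and rigorous examples for modified fluid equations are given in
\cite{CLNZ}.

In Section~\ref{S:Holder} we show that on $\mathcal A$ the velocity is
Lipschitz and the vorticity is H\"older continuous, uniformly in $\nu$.
Section~\ref{S:lower} contains the proof of \eqref{new}, and
Section~\ref{S:upper} that of \eqref{upper}.

\section{H\"older regularity of the damped Navier--Stokes system}
\label{S:Holder}

The vorticity $\omega=\rot u$ satisfies
\begin{equation}\label{VE}
\partial_t\omega+u\cdot\nabla\omega+\mu\omega=\nu\Delta\omega+F,
\qquad F=\rot f,\quad u=K*\omega.
\end{equation}
The periodic Biot--Savart kernel $K$ obeys $|K(z)|\le C|z|^{-1}$ and
$|\nabla K(z)|\le C|z|^{-2}$ on $[-\pi,\pi]^2$. A solution on $\mathcal A$ is
defined for all $t\in\R$, and for fixed $\nu$ it is bounded together with all
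its derivatives. By the maximum principle (see \cite[Lemma~3.1]{IT}),
$$
\|\omega(t)\|_\infty\le M:=\|F\|_\infty/\mu,\qquad t\in\R.
$$
We write $\delta_hg(x)=g(x+h)-g(x)$ and measure $\nabla u$ in the operator
norm. The first lemma is classical.

\begin{lemma}\label{L:BS}
Let $\omega$ be a real or complex periodic function with
$\|\delta_h\omega\|_\infty\le m(|h|)$, and let $u=K*\omega$. Then, with an
absolute constant $c_1$,
$$
\frac{\|\delta_hu\|_\infty}{|h|}\le
c_1\Bigl(\|\omega\|_\infty+\int_{|h|}^1\frac{m(r)}r\,dr\Bigr),
\qquad 0<|h|\le1 .
$$
\end{lemma}

\begin{proof}
We have $\delta_hu(x)=\int\delta_hK(z)(\omega(x-z)-\omega(x))\,dz$. The region
$|z|\le2|h|$ contributes at most $C|h|\|\omega\|_\infty$. Elsewhere the
integrand is bounded by $C|h||z|^{-2}\min(m(|z|),2\|\omega\|_\infty)$.
\end{proof}

We introduce three quantities that do not depend on $\nu$:
\begin{equation}\label{S}
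\begin{gathered}
\lambda=\min\Bigl(1,\frac{\|F\|_\infty}{\|\nabla F\|_\infty}\Bigr),\\
S=\Bigl(\mu+c_1M\bigl(1+2\log\tfrac1\lambda\bigr)\Bigr)e^{4c_1M/\mu},
\qquad \alpha=\frac\mu{2S}.
\end{gathered}
\end{equation}

\begin{theorem}\label{T:Holder}
For every $\nu>0$, every solution on $\mathcal A$ and all $t,h$,
\begin{equation}\label{Holder}
\|\nabla u(t)\|_\infty\le S,\qquad
\|\delta_h\omega(t)\|_\infty\le2M(|h|/\lambda)^\alpha .
\end{equation}
\end{theorem}

\begin{proof}
We apply the maximum principle to finite differences, as was done for the
quasi-geostrophic equation in \cite{KNV}, \cite{CTV}. Here the modulus of
continuity is built from the solution itself. Let
$m(r)=\sup_t\sup_{|h|\le r}\|\delta_h\omega(t)\|_\infty\le2M$, and for
$0<r\le\lambda$ set
$$
\Sigma(r)=\mu+c_1\Bigl(M+\int_r^1\frac{m(s)}s\,ds\Bigr),\qquad
\tau(r)=\int_r^\lambda\frac{ds}{s\Sigma(s)},\qquad
\rho=e^{-\mu\tau/2}.
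$$
By Lemma~\ref{L:BS}, $|\delta_hu|\le|h|\Sigma(|h|)$. Moreover,
$\rho(\lambda)=1$ and $r\rho'/\rho=\mu/(2\Sigma)\le1/2$, so that
$\rho(r)\ge(r/\lambda)^{1/2}$.

For $0<|h|\le\lambda$ the function $z(x,h,t)=\delta_h\omega(x,t)/\rho(|h|)$
satisfies
$$
\partial_tz+u\cdot\nabla_xz+\delta_hu\cdot\nabla_hz-\nu\Delta_xz
+\mu\Bigl(1+\frac{\delta_hu\cdot h}{2|h|^2\Sigma(|h|)}\Bigr)z
=\frac{\delta_hF}{\rho(|h|)}.
$$
The coefficient of $z$ is at least $\mu/2$. Since
$|\delta_hF|\le\mu M|h|/\lambda$, the right-hand side is at most $\mu M$ in
absolute value. The function $z$ is bounded, tends to zero uniformly as
$h\to0$, and satisfies $|z|\le2M$ for $|h|=\lambda$. The maximum principle
gives $|z|\le2M+e^{-\mu(t-t_0)/2}\sup|z|$ for $t\ge t_0$. Letting
$t_0\to-\infty$ and recalling that $\rho$ is increasing, we obtain
\begin{equation}\label{m}
m(r)\le2Me^{-\mu\tau(r)/2},\qquad0<r\le\lambda.
\end{equation}
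This closes the estimate:
$$
\log\frac{\Sigma(r)}{\Sigma(\lambda)}
=c_1\int_r^\lambda\frac{m(s)\,ds}{s\Sigma(s)}
\le2c_1M\int_0^\infty e^{-\mu\tau/2}\,d\tau=\frac{4c_1M}\mu .
$$
Hence $\Sigma\le S$, which proves the first inequality in \eqref{Holder}.
Then $\tau(r)\ge S^{-1}\log(\lambda/r)$, and \eqref{m} gives the second one
for $|h|\le\lambda$. For $|h|>\lambda$ it is trivial.
\end{proof}

\begin{lemma}\label{L:grad}
For $\nu\le1$ we have $\|\nabla\omega\|_\infty\le C(f,\mu)\nu^{(\alpha-1)/2}$
on $\mathcal A$.
\end{lemma}

\begin{proof}
Let $N=\sup_t\|\nabla\omega(t)\|_\infty<\infty$ and let $X(t)$ be any particle
path. The function $\tilde\omega(x,t)=\omega(X(t)+x,t)$ solves
$$
(\partial_t+\mu-\nu\Delta)\tilde\omega=F(X(t)+x)-b\cdot\nabla\tilde\omega,
\qquad |b(x,t)|\le S|x|.
$$
The heat kernel $k_s$ of $e^{\nu s\Delta}$ on $\R^2$ satisfies
$\int\nabla k_s\,dx=0$ and
$\int|\nabla k_s||x|^\theta dx\le C(\nu s)^{(\theta-1)/2}$ for
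$0\le\theta\le1$. Duhamel's formula for $\nabla\tilde\omega(0,t)$ over
$[t-T,t]$ therefore yields
$$
N\le CM\lambda^{-\alpha}(\nu T)^{(\alpha-1)/2}+T\|\nabla F\|_\infty+CSTN,
$$
with $C$ absolute. We take $T=1/(2CS)$.
\end{proof}

\section{Lower bound for the analyticity radius}\label{S:lower}

By Lemma~\ref{L:grad}, the vorticity varies by only $O(\nu^{\alpha/2})$ over
a distance $\nu^{1/2}$. Continuation to the imaginary distance $\delta$ costs
a factor $\exp(CS\delta^2/\nu)$, which we can therefore allow to be a small
negative power of $\nu$.

\begin{theorem}\label{T:lower}
Let $f$ be analytic and let $S$ be given by \eqref{S}. There is
$\nu_0(f,\mu)>0$ such that for $\nu\le\nu_0$ every solution on $\mathcal A$
satisfies
$$
l_a\ge\delta:=\frac{(\mu\nu\log D)^{1/2}}{4S}
=\frac{\|\rot f\|_\infty^{1/2}}{4S}\cdot
\frac{|\Omega|^{1/2}(\log D)^{1/2}}{D^{1/2}}.
$$
Moreover,
\begin{equation}\label{tube}
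|\nabla u(z,t)|\le2S,\quad|\nabla\omega(z,t)|\le\nu^{-1/2}
\qquad\text{for }|\Im z|\le\delta.
\end{equation}
\end{theorem}

\begin{proof}
By invariance of $\mathcal A$ it is enough to consider the time $T=1/S$. We
take $\nu$ so small that $\delta<1$ and $\delta$ is less than half the
analyticity radius of $F$. Constants $C$ depend only on $f$ and $\mu$.

We use the parameter trick (see \cite{Ang}); the linear growth in time of the
imaginary shift is as in \cite{GK}, \cite{Kuk}. For $\zeta\in\C^2$ with
$|\Im\zeta|<2S\delta$, consider on $[0,T]$ the complex-valued problem
\begin{equation}\label{W}
\begin{gathered}
\partial_tW+(U-\zeta)\cdot\nabla W+\mu W=\nu\Delta W+F(x+t\zeta),\\
U=K*W,\qquad W(0)=\omega(0).
\end{gathered}
\end{equation}
The transport term is a polynomial map from $C^1$ to $C^0$. The usual
contraction argument in $C^1$ gives a unique local solution $W_\zeta$. It is
smooth, has zero mean, and continues as long as $\|\nabla W_\zeta\|_\infty$ is
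bounded. The set $O$ of those $\zeta$ for which it exists on $[0,T]$ is open,
and $\zeta\mapsto W_\zeta\in C([0,T];C^1)$ is holomorphic on $O$. By
uniqueness, $W_0=\omega$ and $W_{\zeta+\xi}(x,t)=W_\zeta(x+t\xi,t)$ for real
$\xi$. Hence $O$ is invariant under real translations, and
\begin{equation}\label{CR}
\nabla_\zeta W_\zeta=t\nabla_xW_\zeta,\qquad
\nabla_\zeta U_\zeta=t\nabla_xU_\zeta .
\end{equation}

Call $b\in[0,S\delta]$ admissible if every $\zeta$ with $|\Im\zeta|\le b$ lies
in $O$ and has $\|\nabla U_\zeta\|_\infty\le2S$ on $[0,T]$. By
Theorem~\ref{T:Holder}, $b=0$ is admissible. Let $b$ be admissible and
$|\Im\zeta|\le b$. After a translation we may assume that $\Re\zeta=0$.
Integrating \eqref{CR} from $0$ to $\zeta$ gives
$|U-u|\le2ST|\zeta|=2|\zeta|$, so that $|\Im(U-\zeta)|\le3S\delta$.
Differentiating \eqref{W}, we find for $\Gamma=\nabla W$
\begin{align*}
\tfrac12\bigl(\partial_t&+\Re(U-\zeta)\cdot\nabla-\nu\Delta\bigr)|\Gamma|^2\\
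&\le-\nu|\nabla\Gamma|^2+3S\delta|\Gamma||\nabla\Gamma|+2S|\Gamma|^2+C|\Gamma|
\le\Bigl(\frac{9S^2\delta^2}{4\nu}+2S\Bigr)|\Gamma|^2+C|\Gamma|.
\end{align*}
Since $9S^2\delta^2T/(4\nu)=\frac9{32}\alpha\log D$, the maximum principle and
Lemma~\ref{L:grad} give
\begin{equation}\label{G}
\|\nabla W_\zeta\|_\infty\le N_\nu:=C\nu^{-1/2+7\alpha/32}
\quad\text{on }[0,T].
\end{equation}
By \eqref{CR} again, $\|W-\omega\|_\infty\le\delta N_\nu$. Thus
Lemma~\ref{L:BS} applies to $W-\omega$ with $m(r)=2N_\nu\min(r,\delta)$, and
\begin{equation}\label{improved}
\|\nabla U_\zeta\|_\infty\le
S+c_1\delta N_\nu\bigl(3+2\log\tfrac1\delta\bigr)\le\tfrac32S
\end{equation}
for $\nu\le\nu_0(f,\mu)$, because
$\delta N_\nu\le C\nu^{7\alpha/32}(\log D)^{1/2}$.

The admissible $b$ form an interval. It is closed by \eqref{G}, continuous
dependence and the continuation criterion. It is open in $[0,S\delta]$ by
\eqref{improved} and the compactness of $\{\Re\zeta=0,\ |\zeta|\le b\}$.
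Hence $S\delta$ is admissible. The function $z\mapsto U_{Sz}(0,T)$ is then a
holomorphic extension of $u(\cdot,T)$ to $|\Im z|\le\delta$, and \eqref{tube}
follows from \eqref{G} and \eqref{improved}.
\end{proof}

\begin{remark}
By \eqref{tube}, the Fourier coefficients of the vorticity obey
$|\hat\omega_k|\le4Se^{-\delta|k|}$, with a prefactor independent of $\nu$.
\end{remark}

\section{Sharpness of the bound}\label{S:upper}

We construct stationary solutions with a hyperbolic stagnation point at the
origin. Near this point they are close to an exact flow of Hiemenz type
\cite{Hie}, with stream function linear in $x_1$. We continue both flows in
the imaginary $x_2$-direction and then around a small circle. The integral of
the velocity $u_2$ over this circle turns out to be nonzero, which is
incompatible with analyticity in a wider tube.

The substitution $(u,f,\nu)\mapsto(\mu u,\mu^2f,\mu\nu)$ takes stationary
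solutions with damping $1$ to those with damping $\mu$, and preserves $D$ and
$l_a$. We therefore set $\mu=1$. We write $u=(\partial_2\psi,-\partial_1\psi)$,
so that $\omega=-\Delta\psi$, and put
$$
\psi_0=\sin x_1\sin x_2,\qquad \Pi=(0,\pi)^2 .
$$
A function of two variables is called odd (even) if it is odd (even) in each
variable separately. An odd periodic function $\psi$ vanishes on
$\partial\Pi$, and
\begin{equation}\label{odd}
|\psi|\le C\|\partial_1\partial_2\psi\|_\infty|\psi_0|.
\end{equation}

We first produce a large strain at the origin, using a smoothed version of
the Bahouri--Chemin vorticity $\operatorname{sign}\psi_0$ \cite{BC}; see also
\cite{KS}.

\begin{lemma}\label{L:steady}
For every $\kappa_0\ge3$ there are $n\ge1$, $\eta_1\in(0,\frac12]$, $S_1$ and
$C_1$ with the following property. Let $F_1=\tanh(n\psi_0)$, and let $F$ be an
odd trigonometric polynomial with
\begin{equation}\label{class}
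\|F-F_1\|_{C^1}\le\eta_1,\qquad|F|\le(n+1)|\psi_0|.
\end{equation}
Then for all small $\nu$ equation \eqref{VE} has an odd stationary solution
for which $\kappa=\partial_1\partial_2\psi(0)$ and
$v=u-\kappa(x_1,-x_2)$ satisfy
\begin{equation}\label{local}
\kappa_0\le\kappa\le S_1,\qquad|\omega|\le C_1|x_1x_2|,\qquad
|v_i|\le C_1|x_i||x|^{1.9}\quad\text{on }\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x,z)$ be the Dirichlet Green function of $\Pi$. The sine series of the
Dirichlet heat kernel for $t\ge1$ and the inequality
$|\sin js|\le j|\sin s|$ show that $G(x,z)\ge c\psi_0(x)\psi_0(z)$. The kernel
$k(z)=\partial_{x_1}\partial_{x_2}G(0,z)$ is nonnegative, and by reflection
$k(z)=\frac4\pi z_1z_2|z|^{-4}+O(1)$. So $\int_\Pi k=\infty$, and we can
choose $j\ge1$ and then $n\ge1$ with
$$
\int_\Pi\min(k,j)\ge\kappa_0+3,\qquad j\int_\Pi(1-F_1)\le1 .
$$

The class of odd vorticities is invariant under \eqref{VE}, so the Galerkin
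method gives a smooth odd stationary solution. It lies on $\mathcal A$. For
$\|F-F_1\|_{C^1}\le\frac12$ the number $S$ in \eqref{S} is bounded by some
$S_1$, and \eqref{Holder} holds uniformly in $F$. In particular,
$\kappa\le S_1$.

The maximum principle gives $-\eta_1\le\omega\le1+\eta_1$ in $\Pi$. Since $u$
is tangent to $\partial\Pi$, integration of the equation and
Lemma~\ref{L:grad} give $\int_\Pi\omega=\int_\Pi F+O(\nu^{1/2})$. Let
$\omega_\pm$ be the positive and negative parts of $\omega$ in $\Pi$, extended
as odd functions, and let $\psi_\pm$ be their stream functions. As
$|1-\omega_+|\le1-\omega+2\eta_1$ in $\Pi$, we have
$j\int_\Pi|1-\omega_+|\le2$ for small $\eta_1$ and $\nu$. Consequently,
$$
\partial_1\partial_2\psi_+(0)=\int_\Pi k\omega_+\ge\kappa_0+1,\qquad
\psi_+\ge c\psi_0\int_\Pi\psi_0\omega_+\ge2c\psi_0\quad\text{in }\Pi.
$$
The function $\omega_-$ is bounded by $\eta_1$ and is H\"older continuous
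uniformly in $F$ and $\nu$. By Lemma~\ref{L:BS},
$\|\nabla^2\psi_-\|_\infty\to0$ uniformly as $\eta_1\to0$. In view of
\eqref{odd}, we can fix $\eta_1$ so that $\kappa\ge\kappa_0$ and
$\psi\ge c\psi_0$ in $\Pi$.

Now $|F|\le L\psi/2$ in $\Pi$, where $L=2(n+1)/c$. If $L\nu\le1/2$, then
$$
(u\cdot\nabla+1\pm L\nu-\nu\Delta)(L\psi\mp\omega)=L(1\pm L\nu)\psi\mp F\ge0
\quad\text{in }\Pi.
$$
Hence $|\omega|\le L|\psi|\le C|x_1x_2|$.

Finally, $p=\psi/(x_1x_2)$ is smooth, even and bounded. The function
$p(|\xi|,|\xi'|)$ on $\R^3\times\R^3$ has the bounded Laplacian
$-\omega/(x_1x_2)$. By the interior $W^{2,q}$ estimates its gradient is
uniformly H\"older continuous with exponent $0.9$, and this gradient vanishes
at the origin. So $|\nabla p|\le C|x|^{0.9}$ and $|p-\kappa|\le C|x|^{1.9}$.
The bound for $v$ follows, since $v_1=x_1(p-\kappa+x_2\partial_2p)$ and
$v_2=-x_2(p-\kappa+x_1\partial_1p)$.
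\end{proof}

We pass to the viscous scale. Set
$$
\ell=(\nu/\kappa)^{1/2},\qquad
\beta=1/\kappa\in[\beta_0,\tfrac13],\qquad\beta_0=1/S_1,
$$
and, with $x=\ell X$, define the functions of $X$
$$
\Psi=\psi/\nu,\quad U=u/(\kappa\ell),\quad V=v/(\kappa\ell),\quad
w=\omega/\kappa,\quad\Phi=F/\kappa^2 .
$$
Then $U=(X_1,-X_2)+V$, $w=-\Delta\Psi$, and
\begin{gather}
\Delta w-U\cdot\nabla w-\beta w=-\Phi,\label{scaled}\\
|w|\le C\ell^2|X_1X_2|,\qquad|V_i|\le C|X_i||\ell X|^{1.9}.\label{wV}
\end{gather}
We write $a=\partial_1\partial_2w(0)$ and $\langle X\rangle=1+|X|$. The next
lemma describes the Cauchy data on the line $X_2=0$.

\begin{lemma}\label{L:data}
There is an odd trigonometric polynomial $F$ satisfying \eqref{class} and
vanishing to fourth order at the origin such that, for all small $\nu$,
\begin{equation}\label{a}
-C\ell^{2+\beta}\le a\le-\ell^{2+\beta},
\end{equation}
and, for $x\in\C$ with $|x|\le\log(1/\ell)$ and $|\Im x|\le1$,
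\begin{equation}\label{data}
|V_1(x,0)|\le\ell^{1.8},\qquad|\partial_2w(x,0)-ax|\le\ell^{3.8}.
\end{equation}
\end{lemma}

\begin{proof}
We look for $F=\psi_0g$ satisfying \eqref{class}, where $g$ is an even
trigonometric polynomial with $g(0)=0$. Then
$\Phi=\kappa^{-2}\ell^2X_1X_2\tilde g(\ell X)$ with
$\tilde g=g\psi_0/(x_1x_2)$.

Let $\xi_1,\xi_2$ be independent standard Gaussian variables and
$\sigma=(1-e^{-2t})^{1/2}$. The semigroup generated by
$\Delta-X_1\partial_1+X_2\partial_2$ is given by Mehler's formula
$$
\cP_t\varphi(X)=\E\varphi(X^t),\qquad
X^t=\bigl(e^{-t}X_1+\sigma\xi_1,\ e^t(X_2+\sigma\xi_2)\bigr).
$$
With $T=\log(1/\ell)$, equation \eqref{scaled} gives
\begin{equation}\label{Duh}
w=e^{-\beta T}\cP_Tw+\int_0^Te^{-\beta t}\cP_t\bigl(\Phi-\div(Vw)\bigr)\,dt.
\end{equation}
Denoting the Hermite polynomials by $H_j$ and integrating by parts, we have
\begin{equation}\label{Herm}
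\partial_1^j\partial_2^k\cP_t\partial_1^{j'}\partial_2^{k'}\varphi
=\frac{e^{-(j+k')t}}{\sigma^{j+j'+k+k'}}\,
\E\bigl[H_{j+j'}(\xi_1)H_{k+k'}(\xi_2)\varphi(X^t)\bigr].
\end{equation}

\emph{Step 1: a formula for $a$.} In Steps 1 and 2, constants do not depend on
$g$ unless they carry the subscript $g$. We apply $\partial_1\partial_2$ to
\eqref{Duh} at $X=0$. By \eqref{wV} and \eqref{Herm},
$$
|\partial_1\partial_2\cP_Tw(0)|\le C\ell^2,\qquad
|\partial_1\partial_2\cP_t\div(Vw)(0)|\le C\ell^2(\ell e^t)^{1.9}.
$$
(The powers of $\sigma$ cancel, since each $X_i^t$ contains the factor
$\sigma$.) These terms contribute $O(\ell^{2+\beta})$ to $a$. Next, as
$e^t(1-\sigma)\le1$,
\begin{align*}
\partial_1\partial_2\cP_t\Phi(0)
&=\kappa^{-2}\ell^2\,
\E\bigl[\xi_1^2\xi_2^2\tilde g(\ell\sigma\xi_1,\ell e^t\sigma\xi_2)\bigr]\\
&=\kappa^{-2}\ell^2\,\E\bigl[\xi_2^2\tilde g(0,\ell e^t\xi_2)\bigr]+O_g(\ell^3).
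\end{align*}
We substitute $r=\ell e^t$ and use $|\tilde g(x)|\le C_g|x|^2$. For $\nu$ small
in terms of $g$ we obtain
\begin{equation}\label{I}
\bigl|a\ell^{-2-\beta}-\kappa^{-2}I\bigr|\le C,\qquad
I=\int_0^1\E\bigl[\xi_2^2\tilde g(0,r\xi_2)\bigr]\frac{dr}{r^{1+\beta}}.
\end{equation}

\emph{Step 2: the choice of $g$.} Fix a smooth $\chi:[0,\infty)\to[-1,1]$ with
$\chi=0$ near $0$, $\chi\le0$ on $[0,\frac12]$, $\chi=-1$ on $[s_0,\frac12]$
and $\chi=1$ on $[1,\infty)$. If $s_0$ is small enough, then
$\int_0^\infty s^{-1-\beta}\chi(s)\,ds\le-1$ for all
$\beta\in[\beta_0,\frac13]$. For small $\eta>0$ let $g_\eta$ be the periodic
function equal to $\chi(|x|/\eta)F_1/\psi_0$ on $[-\pi,\pi]^2$. It is smooth
and even, and $|g_\eta|\le n$. Choose an even trigonometric polynomial $g$
with $g(0)=0$ and $\|g-g_\eta\|_{C^2}\le\eta$. Since $F_1$ vanishes to second
order at the origin, $\|F-F_1\|_{C^1}\le C\eta$. So \eqref{class} holds for
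small $\eta$.

On the axes $F_1/\psi_0=n$. Hence
$|\tilde g(0,s)-n\chi(|s|/\eta)|\le Cs^2$ for all real $s$, with $C$
independent of $\eta$, and
$$
I=n\eta^{-\beta}\,\E|\xi_2|^{2+\beta}\int_0^\infty s^{-1-\beta}\chi(s)\,ds+O(1)
\le-\eta^{-\beta_0}+C .
$$
We fix $\eta$ so small that \eqref{I} implies the upper bound in \eqref{a}.
From now on $F$ is fixed and constants may depend on it. The lower bound in
\eqref{a} then also follows from \eqref{I}.

\emph{Step 3: real $x$.} We claim that for some integer $N$
\begin{equation}\label{w31}
|\partial_1^3\partial_2w|\le C\ell^{3.9}\langle X\rangle^N\quad\text{on }\R^2.
\end{equation}
By \eqref{tube} and Cauchy's inequalities, all derivatives of $U$ of positive
order are bounded uniformly in $\nu$, and $|U|\le C|X|$. We apply the interior
Schauder estimates on discs of radius $\langle X\rangle^{-1}$ to
\eqref{scaled} and to $\Delta V=(-\partial_2w,\partial_1w)$. With \eqref{wV}
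they give
$$
|\nabla^jw|\le C_j\ell^2\langle X\rangle^{N_j},\qquad
|\nabla^jV|\le C_j\ell^{1.9}\langle X\rangle^{N_j}.
$$
Also $|\nabla^4\Phi|\le C\ell^4$. Since
$\partial_1^3\partial_2\cP_t=e^{-2t}\cP_t\partial_1^3\partial_2$, the part
$t\le1$ of the integral in \eqref{Duh} satisfies \eqref{w31}. For $t\ge1$ we
use \eqref{Herm}, \eqref{wV} and $|\Phi|\le C\ell^4|X_1X_2||X|^2$. Up to a
factor $C\langle X\rangle^5$, the operator $\partial_1^3\partial_2\cP_t$
applied to $\Phi$, $\partial_1(V_1w)$ and $\partial_2(V_2w)$ gives at most
$$
e^{-3t}\ell^4e^{3t},\qquad e^{-3t}\ell^{3.9}e^{2.9t},\qquad
e^{-4t}\ell^{3.9}e^{3.9t},
$$
respectively. The first term of \eqref{Duh} likewise gives at most
$e^{-3T}\ell^2e^T=\ell^4$. As $\beta\ge\beta_0$, this proves \eqref{w31}.

Put $f_1(x)=V_1(x,0)$ and $f_2(x)=\partial_2w(x,0)-ax$. The function $f_2$ is
odd and $f_2'(0)=0$. So \eqref{wV}, \eqref{w31} and Taylor's formula give,
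with a larger $N$,
$$
|f_1|\le C\ell^{1.9}\langle x\rangle^N,\qquad
|f_2|\le C\ell^{3.9}\langle x\rangle^N,\qquad x\in\R .
$$

\emph{Step 4: complex $x$.} By \eqref{tube}, $|f_j|\le C\langle x\rangle$ in
the strip $|\Im x|\le\delta/\ell$, and $\delta/\ell\to\infty$. We apply the
three lines theorem to $f_j(x)(x\pm i)^{-N}$ in the upper and lower halves of
this strip. For $|\Im x|\le1$ it gives the last two bounds with exponents
$1.9-o(1)$ and $3.9-o(1)$. This implies \eqref{data}.
\end{proof}

We now go in the imaginary direction. Define $\Xi$ and $Z$ by
$$
\Psi(x,iy)=i\,\Xi(x,y),\qquad w(x,iy)=iZ(x,y),
$$
where $x$ and $y$ are complex numbers. With $\Box=\partial_y^2-\partial_x^2$
and $\{A,B\}=A_xB_y-A_yB_x$, equation \eqref{scaled} becomes
\begin{equation}\label{hyp}
\Box\Xi=Z,\qquad\Box Z=\{\Xi,Z\}-\beta Z-i\Phi(x,iy).
\end{equation}
If $\Phi$ is dropped, this system has the solution $\Xi=xh(y)$, $Z=xh''(y)$,
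where
\begin{equation}\label{ODE}
h''''=hh'''-h'h''-\beta h'',\qquad(h,h',h'',h''')(0)=(0,1,0,a).
\end{equation}

\begin{lemma}\label{L:ODE}
Let $a$ satisfy \eqref{a}. For small $\ell$ there is $Y>0$ with
\begin{equation}\label{Y}
Y^2=\bigl(2(2+\beta)+o(1)\bigr)\log(1/\ell)
\end{equation}
such that the following holds, where $\Lambda=(\log Y)^2$.

{\rm(i)} The solution $h$ exists on $[0,Y]$, and there
\begin{gather*}
|h-y|\le C,\qquad|h'-1|\le Ce^{y-Y},\\
|h''|+|h'''|\le CY^2\min\bigl(e^{y-Y},|a|e^{y^2/2+CY}\bigr).
\end{gather*}

{\rm(ii)} It continues analytically along a path $\gamma$ made of a real
segment $[Y,y_*]$ followed by one turn around a circle $\gamma_*$ through
$y_*$, and $|\int_{\gamma_*}h\,dy|=12\pi+o(1)$. Along $\gamma$ there is a
nondecreasing Lipschitz function $\varrho\ge Y/2$ with
$$
\int_\gamma\varrho\,|dy|\le2\Lambda,\qquad
|h^{(j)}|\le C\Lambda\varrho^{j+1}\quad(0\le j\le3).
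$$
\end{lemma}

\begin{proof}
One integration of \eqref{ODE} gives
\begin{equation}\label{ODE3}
h'''=hh''-h'^2-\beta h'+1+\beta+a.
\end{equation}
Let $s=1-\ve$ be the root near $1$ of $s^2+\beta s=1+\beta+a$. Since $a<0$,
we have $\ve=(1+o(1))|a|/(2+\beta)>0$. With $k=2s+\beta$, the function
$P=h'-s$ solves
\begin{equation}\label{P}
P''=hP'-P^2-kP,\qquad P(0)=\ve,\quad P'(0)=0.
\end{equation}

(i) On bounded intervals $P/\ve-P_0\to0$ in $C^2$, where
$P_0''=yP_0'-(2+\beta)P_0$, $P_0(0)=1$, $P_0'(0)=0$. The function $P_0$ is
even, and its Taylor coefficients satisfy
$$
b_{j+2}=\frac{j-2-\beta}{(j+1)(j+2)}\,b_j .
$$
Thus $b_j>0$ for even $j\ge4$, and $P_0\to+\infty$ faster than any
exponential. Hence there is $y_0>0$ at which $P_0>0$, $P_0'/P_0>1$ and
$(P_0'/P_0)'>0$. These inequalities persist for nearby $\beta$, so by
compactness the constants below are uniform in $\beta\in[\beta_0,\frac13]$.

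For $y\ge y_0$ put $Q=P'/P$ and $E=Q'$. By \eqref{P},
\begin{equation}\label{QE}
E=Q(h-Q)-P-k,\qquad E'=(h-2Q)E+sQ .
\end{equation}
At $y_0$ we have $c\ve\le P\le C\ve$, $1<Q\le C$ and $E\ge c>0$. At a first
zero of $E$ we would have $E'>0$, which is impossible. So $P$ and $Q$ increase
as long as the solution exists. By \eqref{QE}, $R=h-Q>0$. Then
$E'\ge Q(s-E)$, whence $E\ge c$ throughout.

Let $Y$ be the point at which $P=1$. It exists because $P'\ge P$ and because
\eqref{P} excludes blow-up while $0<P\le1$. On $[y_0,Y]$ we have
$P\le e^{y-Y}$, and so $h=sy+O(1)$. Also $R'=2P+s+k-QR\le C-R$, so that
$R\le C$. Therefore
$$
Q=sy+O(1),\qquad\log(P/\ve)=sy^2/2+O(1+y).
$$
At $y=Y$ this gives \eqref{Y}. Since $h''=PQ$ and $h'''=P(hQ-P-k)$, it also
gives (i) on $[y_0,Y]$. On $[0,y_0]$ the bounds hold because $P,P',P''$ are
$O(\ve)$.

(ii) For $y\ge Y$ we use the time $\tau=\log P$, so that $d\tau=Q\,dy$, and
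the positive unknowns $p=P/Q^2$, $q=E/Q^2$. Then
\begin{equation}\label{jet}
\frac hQ=1+p+q+\frac k{Q^2},\quad\frac{h'}{Q^2}=p+\frac s{Q^2},\quad
\frac{h''}{Q^3}=p,\quad\frac{h'''}{Q^4}=p(1+q),
\end{equation}
and \eqref{QE} becomes a perturbed Lotka--Volterra system:
\begin{equation}\label{LV}
\dot p=p(1-2q),\qquad\dot q=q(p-q-1)+\frac{s+kq}{Q^2},\qquad\dot Q=qQ .
\end{equation}
Here $Q\ge Y/2$. Volterra's function $H=p-\frac32\log p+2q-\log q$ satisfies
$$
\dot H=-\tfrac12(2q-1)^2+\frac{2q-1}{Q^2}\Bigl(k+\frac sq\Bigr)
\le-\tfrac14(2q-1)^2+CY^{-4},
$$
because the second term is negative for $q<\frac12$. In particular, the
solution of \eqref{LV} exists for all $\tau\ge0$. At $\tau=0$ we have $P=1$,
$Q=Y+O(1)$ and $c\le E\le CY$, so $H(0)\le C\log Y$. Hence
\begin{equation}\label{pq}
p+q\le C\log Y\ \text{ on }[0,\Lambda],\qquad
\int_0^\Lambda(2q-1)^2d\tau\le C\log Y .
\end{equation}

Consequently there is a unit interval $J\subset[0,\Lambda]$ with
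$\|q-\frac12\|_{L_2(J)}=o(1)$. By the first equation in \eqref{LV},
$p=p_J(1+o(1))$ on $J$ for some number $p_J$. Integrating the second equation
against a fixed smooth bump function of integral one, translated to $J$, we
find $p_J(\frac12+o(1))-\frac34=o(1)$. Thus at some $\tau_*\in J$ we have
$(p,q)=(\frac32,\frac12)+o(1)$. Let $y_*$ and $Q_*$ be the corresponding values
of $y$ and $Q$.

By \eqref{ODE3}, the function $\hat h(z)=Q_*^{-1}h(y_*+z/Q_*)$ solves
$$
\hat h'''=\hat h\hat h''-\hat h'^2-\beta Q_*^{-2}\hat h'+(1+\beta+a)Q_*^{-4}.
$$
By \eqref{jet}, $(\hat h,\hat h',\hat h'')(0)\to(3,\frac32,\frac32)$. The
limit problem has the solution $6/(2-z)$. By continuous dependence, $\hat h$
continues once around the circle $|z-2|=2$ and converges there to $6/(2-z)$
with three derivatives. Let $\gamma_*$ be the corresponding circle in the
$y$-plane. Then $|\int_{\gamma_*}h\,dy|=|\int\hat h\,dz|\to12\pi$. We take
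$\varrho=Q$ on $[Y,y_*]$ and $\varrho=Q_*$ on $\gamma_*$. Then
$\int_\gamma\varrho\,|dy|=\tau_*+4\pi\le2\Lambda$, and the bounds for $h^{(j)}$
on the segment follow from \eqref{jet} and \eqref{pq}.
\end{proof}

It remains to compare $\Xi$ with $xh(y)$.

\begin{theorem}\label{T:upper}
For every $\mu>0$ and $c_0>0$ there is a trigonometric polynomial force $f$
with $\|\rot f\|_\infty\le2\mu^2$ such that, for all sufficiently small $\nu$,
system \eqref{DNS} has a stationary solution $u\in\mathcal A$ with
$$
l_a\le c_0\,\frac{|\Omega|^{1/2}(\log D)^{1/2}}{D^{1/2}}.
$$
\end{theorem}

\begin{proof}
Let $\mu=1$ and $\kappa_0=\max(3,6c_0^{-2})$. We take the force of
Lemma~\ref{L:data} and the solution of Lemma~\ref{L:steady}. By \eqref{Y} and
$\|F\|_\infty\le2$,
$$
\ell^2(Y+2)^2=\frac{2+\beta+o(1)}\kappa\,\nu\log D
\le\frac6{\kappa_0}\,\frac{|\Omega|\log D}D .
$$
It therefore suffices to prove that $l_a\le\ell(Y+2)$ for small $\nu$. Suppose
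that this fails. Then $\Xi$ and $Z$ are holomorphic, and satisfy \eqref{hyp},
in a neighbourhood of the set $|\Im x|\le1$, $|\Re y|\le Y+1$.

Let $y(t)$, $0\le t\le t_1$, be the segment $[0,Y]$ followed by $\gamma$,
parametrized by arc length. By Lemma~\ref{L:ODE}(ii),
\begin{equation}\label{rest}
t_1-t\le2\Lambda/\varrho(t)\le1\qquad\text{for }t\ge Y,
\end{equation}
so $\gamma$ lies in the disc $|y-Y|\le1$. Along the path, the differences
$\phi=\Xi-xh$ and $\theta=Z-xh''$ satisfy
\begin{equation}\label{diff}
\Box\phi=\theta,\qquad
\Box\theta=\{xh+\phi,\theta\}+\{\phi,xh''\}-\beta\theta-i\Phi .
\end{equation}
We estimate them on the sets
$$
K_t=\begin{cases}
\{x\in\C:\operatorname{dist}(x,[t-Y,Y-t])\le1\},&t\le Y,\\
\{x\in\C:|x|\le t_1-t\},&t>Y.
\end{cases}
$$
There $|\Phi|\le C\ell^4Y^4\le\ell^{3.8}$. Put
$\partial_\pm=\partial_y\pm\partial_x$ and
$$
\|\varphi\|_t=\sup_{x\in K_t}|\varphi(x,y(t))|,\qquad
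\|\partial\varphi\|_t=\max_\pm\|\partial_\pm\varphi\|_t .
$$
If $x\in K_t$ and $t'\le t$, then $x$ and $x\pm(y(t)-y(t'))$ belong to
$K_{t'}$. Since $\Box=\partial_\mp\partial_\pm$, integration along these three
curves gives
\begin{equation}\label{char}
\|\partial\varphi\|_t\le\|\partial\varphi\|_{t'}+\int_{t'}^t\|\Box\varphi\|_r\,dr,
\qquad
\|\varphi\|_t\le\|\varphi\|_{t'}+\int_{t'}^t\|\partial\varphi\|_r\,dr .
\end{equation}
We also note that
\begin{equation}\label{br}
\{A,B\}=\tfrac12(\partial_+A\,\partial_-B-\partial_-A\,\partial_+B).
\end{equation}

\emph{The segment $0\le t\le Y$.} At $y=0$ we have $\phi=\theta=0$,
$\phi_y=V_1(x,0)$ and $\theta_y=\partial_2w(x,0)-ax$. Define
$$
A=\ell^{3.8}+\int_0^t\|\Box\theta\|_r\,dr,\qquad
B=\int_0^tA\,dr,\qquad N=\int_0^tB\,dr.
$$
By \eqref{data} and \eqref{char}, $\|\partial\theta\|_t\le A$,
$\|\theta\|_t\le B$ and $\|\partial\phi\|_t\le\ell^{1.8}+N$. On $K_t$ we have
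$|x|\le1+Y-t$. So Lemma~\ref{L:ODE}(i) gives $\partial_\pm(xh)=x\pm t+O(1)$ and
\begin{gather*}
\tfrac12\bigl(|\partial_+(xh)|+|\partial_-(xh)|\bigr)\le b(t)+C,
\qquad b(t)=\max(t,Y-t),\\
\|\partial(xh'')\|_t\le\min\bigl(CY^2,\ell^2e^{t^2/2}\bigr).
\end{gather*}
In the last bound we used \eqref{a} and $Y^3e^{CY}\ell^{\beta_0}\to0$. As long
as $N\le1$, it follows from \eqref{diff} and \eqref{br} that
$$
A'\le(b+C)A+B+CY^2N+2\ell^{3.8}e^{t^2/2}.
$$
Hence $\cE=A+Y^{2/3}B+Y^{4/3}N$ satisfies
$\cE'\le(b+CY^{2/3})\cE+2\ell^{3.8}e^{t^2/2}$. We have
$\int_0^tb\ge t^2/2$ and $\int_0^Yb=\frac34Y^2$. By Gronwall's inequality,
\eqref{Y} and $\beta\le\frac13$,
$$
\cE\le(1+2Y)\,\ell^{3.8}\exp\bigl(\tfrac34Y^2+CY^{5/3}\bigr)
\le\ell^{3.8-3.5-o(1)} .
$$
So the condition $N\le1$ persists up to $t=Y$, and
$\|\partial\theta\|_Y$, $\|\theta\|_Y$, $\|\partial\phi\|_Y$ are all at most
$\ell^{1/4}$.

\emph{The path $\gamma$.} For $Y<t\le t_1$ we redefine $A$, $B$, $N$ by
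$$
A'=\|\Box\theta\|_t,\quad B'=A,\quad N'=B,\qquad A(Y)=B(Y)=N(Y)=\ell^{1/4}.
$$
By \eqref{char} they majorize $\|\partial\theta\|_t$, $\|\theta\|_t$ and
$\|\partial\phi\|_t$. Lemma~\ref{L:ODE}(ii) and \eqref{rest} give
$\|\partial(xh)\|_t\le C\Lambda^2\varrho$ and
$\|\partial(xh'')\|_t\le C\Lambda^2\varrho^3$. Also $|\Phi|\le A$. As long as
$N\le\varrho$, we therefore have
$$
A'\le C\Lambda^2\varrho A+B+C\Lambda^2\varrho^3N .
$$
Since $\varrho$ is nondecreasing,
$\cE=\varrho^{-3}A+\varrho^{-2}B+\varrho^{-1}N$ satisfies
$\cE'\le C\Lambda^2\varrho\,\cE$. Hence
$$
\cE\le3\ell^{1/4}e^{C\Lambda^3}\le\ell^{1/5},
$$
because $\Lambda^3=o(\log(1/\ell))$. The condition $N\le\varrho$ thus persists
up to $t_1$, and $|\phi_x(0,y)|\le\ell^{1/5}\varrho$ on $\gamma$.

Since $\Xi_x(0,y)=h(y)+\phi_x(0,y)$, we conclude that
$$
\Bigl|\int_{\gamma_*}\Xi_x(0,y)\,dy\Bigr|\ge12\pi-o(1)-2\Lambda\ell^{1/5}>0 .
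$$
But $\Xi_x(0,\cdot)$ is holomorphic in the disc $|y-Y|\le1$, which contains
$\gamma_*$. This contradicts Cauchy's theorem.
\end{proof}

\section{Concluding remarks}

For fixed damping and analytic forcing, the smallest analyticity radius on
the attractor of \eqref{DNS} is at least of order $(\nu\log(1/\nu))^{1/2}$.
For the forces of Theorem~\ref{T:upper} it is exactly of this order. It
therefore exceeds the length $|\Omega|^{1/2}D^{-1/2}$, which comes from the
bounds on the dimension and on the determining nodes, by an unbounded factor.

The constant in \eqref{new} must depend on the force, but we have not
determined its best form. In particular, we do not know whether the
exponential dependence of $S$ on $\|\rot f\|_\infty/\mu^2$ is necessary. Our
arguments require $\mu>0$ and give no new bound for the undamped equations.

\end{document}
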